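# A short proof of the asymptotic stability of viscous Lane–Emden stars, with sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo, Xin and Zeng proved that Lane–Emden stars with $4/3<\gamma<2$ are asymptotically stable under radial perturbations in the Navier–Stokes–Poisson vacuum free boundary problem. We give a short proof, including local existence. The global estimate follows from one Lyapunov functional and a scalar ODE along particle paths, without estimating any second spatial derivative. The proof also gives the optimal decay rates.

## 1. Problem and results

Fix $4/3<\gamma<2$ and viscosities $\lambda_1,\lambda_2>0$, and put $\mu=\frac43\lambda_1+\lambda_2$. Let $\bar\rho$ be a Lane–Emden density with pressure $P=\bar\rho^\gamma$, so that $P_x=-4\pi\bar\rho\,x^{-2}\int_0^xy^2\bar\rho\,dy$.

Let $r(x,t)$ be the radius of the moving sphere that encloses the same mass as the equilibrium ball of radius $x$. Dividing $x,r,t$ by the equilibrium radius changes only the viscosities in (2) below, so we take $0<x<1$. The only properties of the equilibrium that we use are
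$$0\le -P_x\lesssim x\bar\rho,\qquad P^\beta=\bar\rho^{\gamma-1}\approx1-x,\qquad \beta:=1-\tfrac1\gamma\in(\tfrac14,\tfrac12).\tag{1}$$

Constants depend only on the equilibrium and the viscosities unless indicated otherwise. We write $\int=\int_0^1dx$, $\|\cdot\|=\|\cdot\|_{L^2(0,1)}$, $\tau=1+t$, and
$$\xi=r-x,\quad v=r_t,\quad R=r(1,t),\quad D\varphi=(\varphi_x,\varphi/x),\quad (p,q)=Dr,\quad G=\ln(pq^2),$$
$$\operatorname{div}\varphi=\frac{\varphi_x}{r_x}+\frac{2\varphi}r,\qquad \operatorname{dev}\varphi=\frac{\varphi_x}{r_x}-\frac\varphi r .$$
Thus $G_t=\operatorname{div}v$. The Eulerian density and velocity at $r(x,t)$ are $\rho=\bar\rho e^{-G}$ and $u=v$. The free boundary problem, in the Lagrangian form of [1], is
$$\bar\rho q^{-2}v_t+(Pe^{-\gamma G})_x-q^{-4}P_x=\mu(\operatorname{div}v)_x,\qquad r|_{x=0}=0,\qquad \big(\mu\operatorname{div}v-4\lambda_1v/r\big)\big|_{x=1}=0.\tag{2}$$

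As in [1], a *strong solution* has $r_x$ between two positive constants on bounded time intervals, and
$$v\in C_tW^{1,\infty}\cap C_tH^2_{\rm loc}[0,1),\qquad \bar\rho^{1/2}v,\ \bar\rho^{\gamma-1/2}(Dr)_x\in C^1_tL^2,\qquad \bar\rho^{-1/2}G_{tx}\in C_tL^2.$$
The data $(r_0,v_0)$ vanish at $x=0$ and satisfy the boundary condition at $x=1$. The initial acceleration $v_1=v_t(\cdot,0)$ is defined by (2). Set
$$\mathfrak E=\|(\xi_x,v_x)\|_\infty^2+\|\bar\rho^{\gamma-1/2}(Dr)_x\|^2+\|\bar\rho^{1/2}v_t\|^2,\qquad \mathfrak F_\alpha=\mathfrak E+\|\bar\rho^{(2\gamma-1-\alpha)/2}r_{xx}\|^2,$$
$$\varepsilon=\|r_{0x}-1\|_\infty+\|v_{0x}\|_\infty+\|\bar\rho^{1/2}v_1\|\lesssim\mathfrak E(0)^{1/2}.$$

**Theorem.** *If $\mathfrak E(0)<\infty$ and $\varepsilon$ is sufficiently small, then (2) has a unique global strong solution. It satisfies the following estimates.*

**(a)** $\displaystyle |D\xi(x,t)|\lesssim\frac{\varepsilon}{1+tP(x)}$ *and* $\displaystyle\|Dv\|_\infty+\|\bar\rho^{1/2}v_t\|\lesssim\frac\varepsilon\tau$.

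**(b)** $\|\xi\|_\infty\lesssim\varepsilon\tau^{-\beta}$ *and* $\|v\|_\infty\lesssim\varepsilon\tau^{-1-\beta}$.

**(c)** $\mathfrak E(t)\lesssim\mathfrak E(0)$. *For $0\le\alpha\le2\gamma-1$ and $0<l<1$,*
$$\mathfrak F_\alpha(t)\lesssim\mathfrak F_\alpha(0)+\varepsilon^2\tau^{\alpha/\gamma-1},\qquad \|(Dv)_x\|^2\lesssim\mathfrak F_{2\gamma-1}(0)\tau^{\beta-2},\qquad \|(D\xi,Dv)\|^2_{H^1(0,l)}\le C_l\mathfrak E(0)\tau^{-2}.$$

**(d)** *If $A=\|x\bar\rho^{1/2}v_{tt}(\cdot,0)\|<\infty$, then*
$$\|x\bar\rho^{1/2}v_{tt}\|^2+\int_0^\infty\|xDv_{tt}\|^2dt\lesssim A^2+\varepsilon^2,\qquad \ddot R(t)^2\le v_t(1,0)^2+C\varepsilon(\varepsilon+A).$$

In (d), $v_{tt}(\cdot,0)$ may be read either as a derivative in the indicated norm or as the value given by the next compatibility condition on the data.

### Previous results

Jang [6] proved local well-posedness. Global stability is due to Luo, Xin and Zeng [1, Theorems 2.3, 2.4 and 3.1]. They construct local solutions by finite differences. They control $r_x$ by a representation formula away from the centre and by weighted second-derivative estimates near it. Their rates come from nonlocal multipliers with singular weights and further rounds of higher-order estimates.

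The result was extended to degenerate viscosities [2], to white dwarfs and all $\gamma>4/3$ [3], and to general linearly stable stars [4]. A recent one-dimensional analogue [5] follows the same scheme as [1]. I know of no substantially simpler proof in the literature.

### What is new

The Theorem implies the three theorems of [1], after correction of two misprinted exponents that are false as printed (see §7). The uniform rates in (a) and (b) are optimal, and $r_{0xx}$ need not be small. The simplification has three sources.

1. A change of test function makes the viscous form coercive up to the centre. Local existence is then a contraction argument.
2. One Lyapunov functional gives decay like $1/t$ for the velocity gradient in the energy norm.
3. In the integrated momentum equation, pressure dominates gravity in $L^1(x^2dx)$, with constants $\gamma$ and $4/3$. This upgrades the energy decay to pointwise decay on the whole star.

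Second derivatives are recovered afterwards from a linear ODE.

From [1] I borrow the variable $G$ and its differentiated equation, the potential $W$, the multiplier $r^3-x^3$, and the idea of integrating the equation from the boundary. Treating that integral as an ODE goes back to Kazhikhov and Shelukhin [7]; see also [8, 9]. No estimate from these papers is assumed. The only PDE result used without proof is Lions' theorem on linear parabolic equations, stated in §3.

## 2. Two forms of the equation

Throughout, $\|D\xi\|_\infty\le\eta$, where $\eta$ is a small fixed constant. Let $V=\{\varphi\in H^1(0,1):\varphi(0)=0\}$. By Hardy's inequality, $\|D\varphi\|$ is an equivalent norm on $V$.

Integration from the centre gives
$$q^3=\frac3{x^3}\int_0^xy^2e^G\,dy,\qquad p=e^Gq^{-2},\qquad r^2\varphi=\int_0^xr^2r_y\operatorname{div}\varphi\,dy.\tag{3}$$
Hence
$$|D\xi(x)|\lesssim\|G\|_{L^\infty(0,x)},\qquad \|D\varphi\|_\infty\lesssim\|\operatorname{div}\varphi\|_\infty.\tag{4}$$

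Integration from the boundary turns (2), with its condition at $x=1$, into the **flux form**
$$\mu\operatorname{div}v+P(1-e^{-\gamma G})=F:=4\lambda_1\frac{v(1)}R-\int_x^1\big[\bar\rho q^{-2}v_t+(1-q^{-4})P_y\big]dy.\tag{5}$$

For the weak form, define
$$W(p,q)=\frac{(pq^2)^{1-\gamma}}{\gamma-1}+\frac p{q^2}-\frac4q .$$
Then $W_p=q^{-2}-q^2e^{-\gamma G}$ and $W_q=4q^{-2}-2pq^{-3}-2pq\,e^{-\gamma G}$. Both vanish at $(1,1)$, where
$$\nabla^2W=\begin{pmatrix}\gamma&2\gamma-4\\2\gamma-4&4\gamma-4\end{pmatrix}.$$
This matrix has determinant $4(3\gamma-4)>0$, so it is positive definite. Put
$$m(\psi,\varphi)=\int x^2\bar\rho\,\psi\varphi,\qquad b(\psi,\varphi)=\int r^2r_x\big(\lambda_2\operatorname{div}\psi\operatorname{div}\varphi+\tfrac43\lambda_1\operatorname{dev}\psi\operatorname{dev}\varphi\big),$$
$$\ell(\varphi)=\int x^2P\,\nabla W(Dr)\cdot D\varphi,\qquad a(\psi,\varphi)=\int x^2P\,\nabla^2W(Dr)D\psi\cdot D\varphi .$$
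Note that $b(\psi,\varphi)=\int x^2\,\mathbb B(Dr)D\psi\cdot D\varphi$ with $\mathbb B$ smooth and positive definite. The norms defined by $m,a,b$ therefore satisfy
$$|\varphi|_b^2\approx\int x^2|D\varphi|^2,\qquad|\varphi|_a^2\approx\int x^2P|D\varphi|^2,\qquad|\varphi|_m+|\varphi|_a+\|\varphi\|\lesssim|\varphi|_b .$$
Integrating $(x\varphi^2)_x$, and then using (1), gives
$$x\varphi(x)^2\lesssim|\varphi|_b^2,\qquad\int_x^1\bar\rho|\varphi|\,dy\lesssim(1-x)\bar\rho(x)|\varphi|_b\lesssim P(x)|\varphi|_b.\tag{6}$$

**Lemma 1.** *Regard $r$, $v\in V$ and $v_t\in L^2(\bar\rho\,dx)$ as independent functions of $x$. Then (5) is equivalent to*
$$m(v_t,\varphi)+b(v,\varphi)+\ell(\varphi)=0\qquad\text{for all }\varphi\in x^{-2}V.\tag{7}$$

*Proof.* Put $\chi=r^2\varphi$. Since $xq_x=p-q$ is bounded, multiplication by $q^{\pm2}$ preserves $V$. So $\chi$ ranges over $V$, and $\chi_x$ ranges over all of $L^2$.

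Multiply (5) by $\chi_x$ and integrate. The inertial term gives $m(v_t,\varphi)$. The viscous terms give
$$\mu\int\chi_x\operatorname{div}v-4\lambda_1(rv\varphi)(1)=b(v,\varphi),\tag{8}$$
because $r^2r_x(\operatorname{div}v\operatorname{div}\varphi-\operatorname{dev}v\operatorname{dev}\varphi)=3(rv\varphi)_x$ and $rv\varphi=v\chi/r\to0$ as $x\to0$. The remaining terms give
$$\int\big[P(1-e^{-\gamma G})\chi_x+(1-q^{-4})P_x\chi\big]=\int P\big[(q^{-4}\chi)_x-e^{-\gamma G}\chi_x\big]=\ell(\varphi).\qquad\square$$

The singular test functions in (7) handle the centre. When $r=x$, (8) gives, for $\varphi\in V$,
$$b(\varphi,x^{-2}\varphi)=\mu\|D\varphi\|^2+(\mu-4\lambda_1)\varphi(1)^2 .$$
Let $\varphi^\sharp=(K+x^{-2})\varphi$. This is a bijection from $V$ to $x^{-2}V$, and $x^2|D\varphi^\sharp|\lesssim|D\varphi|$. By (6) we can fix $K$ so that $b(\varphi,\varphi^\sharp)\ge\mu\|D\varphi\|^2$ when $r=x$. For small $\eta$ it follows that
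$$b(\varphi,\varphi^\sharp)\ge\tfrac\mu2\|D\varphi\|^2.\tag{9}$$
Let $H=L^2(\bar\rho\,dx)$, with the equivalent inner product $m(\psi,\varphi^\sharp)=\int(1+Kx^2)\bar\rho\,\psi\varphi$.

## 3. Local existence

Let $\mathcal V\subset\mathcal H$ be a dense continuous embedding of separable Hilbert spaces. Then
$$X=L^2(0,T;\mathcal V)\cap H^1(0,T;\mathcal V^*)\subset C([0,T];\mathcal H),$$
and $\frac d{dt}\|z\|_{\mathcal H}^2=2\langle z',z\rangle$ for $z\in X$. Let $B(t):\mathcal V\to\mathcal V^*$ be measurable, uniformly bounded and uniformly coercive. Lions' theorem [10, Theorem 10.9] states that for $f\in L^2(0,T;\mathcal V^*)$ and $z_0\in\mathcal H$, the problem $z'+Bz=f$, $z(0)=z_0$ has a unique solution in $X$. We need a standard supplement.

**Lemma 2.** *Suppose also that $B$ is Lipschitz in $t$ and $f\in H^1(0,T;\mathcal V^*)$. If $A=\liminf_{h\downarrow0}\|z(h)-z_0\|_{\mathcal H}/h$ is finite, then $z'\in X$ and*
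$$\sup_t\|z'\|_{\mathcal H}^2+\int_0^T\|z'\|_{\mathcal V}^2\le C\Big(A^2+\int_0^T\big(\|f'\|_{\mathcal V^*}^2+\|z\|_{\mathcal V}^2\big)\Big),$$
*where $C$ depends only on the coercivity and Lipschitz constants. If $z_0\in\mathcal V$ and $z_1:=f(0)-B(0)z_0\in\mathcal H$, then $A<\infty$ and $z'(0)=z_1$.*

*Proof.* The forward difference quotients satisfy $(z^h)'+B(t+h)z^h=f^h-B^hz$. Testing with $z^h$ and letting $h\to0$ along a suitable sequence gives the estimate. The equation then gives $z''\in L^2\mathcal V^*$.

For the last claim, $y=z-z_0$ solves $y'+By=z_1+g$ with $\|g(t)\|^2_{\mathcal V^*}=O(t)$. Testing with $y$ gives
$$\sup_{[0,h]}\|y\|_{\mathcal H}^2\le2h\|z_1\|_{\mathcal H}\sup_{[0,h]}\|y\|_{\mathcal H}+O(h^2),$$
so $A<\infty$. The equation at $t=0$ then identifies $z'(0)$. $\square$

Until §6, a *solution* means a solution of (5) with $r_t=v\in C_tW^{1,\infty}$ and $v_t\in X$, for the pair $V\subset H$. Data need only be Lipschitz, vanish at $0$, and satisfy (5) with some $v_1\in H$.

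**Proposition 3.** *There are $\varepsilon_1,T_0>0$ such that data with $\varepsilon\le\varepsilon_1$ have a solution on $[0,T_0]$. Any strong solution with these data agrees with it for a short time.*

*Proof.* The set $\mathcal K=\{\tilde v\in L^2(0,T;V):|D\tilde v|\le1\}$ is closed. For $\tilde v\in\mathcal K$ put $r=r_0+\int_0^t\tilde v$. Then $\|D\xi\|_\infty\le2\varepsilon+T\le\eta$ for small $\varepsilon$ and $T$.

With this $r$, solve the linear equation (7), written with test functions $\varphi^\sharp$, for $v$ with $v(0)=v_0$. By (9) and Lemmas 1 and 2, the solution exists, $v_t\in X$, and $v_t(0)=v_1$. Differentiation gives
$$m(v_{tt},\varphi)+b(v_t,\varphi)+\dot b(v,\varphi)+a(r_t,\varphi)=0,\tag{10}$$
where a dot on a form differentiates its coefficients in time.

Testing (7) with $v^\sharp$ gives $\|Dv\|\lesssim\|v_t\|_H+\|D\xi\|_\infty$. Testing (10) with $v_t^\sharp$ gives
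$$\frac d{dt}\|v_t\|_H^2+c\|v_t\|_H^2\lesssim\|Dv\|^2+\|Dr_t\|^2.\tag{11}$$
By Gronwall's inequality, $\|v_t\|_H\lesssim\varepsilon+\sqrt T$.

By Lemma 1, (5) holds. Together with (3) and (4), it shows that $v\in C_tW^{1,\infty}$ and $\|Dv\|_\infty\lesssim\varepsilon+\sqrt T$. So $\tilde v\mapsto v$ maps $\mathcal K$ into itself for small $\varepsilon$ and $T$.

For two inputs, denote differences by $\Delta$. Subtract the two equations (7) and test with $(\Delta v)^\sharp$. Since $|Dv|\le1$,
$$\int_0^T\|D\Delta v\|^2\lesssim\int_0^T\|D\Delta r\|^2\le T^2\int_0^T\|D\Delta\tilde v\|^2 .$$
Thus the map is a contraction for small $T$. Finally, any strong solution with the same data lies in $\mathcal K$ for small $T$, by continuity, and is a fixed point. $\square$

## 4. The energy estimate

In Propositions 4 and 5 we consider a solution on $[0,T]$ with
$$\|D\xi\|_\infty+\tau\|Dv\|_\infty\le\eta.\tag{12}$$
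No constant depends on $T$.

**Proposition 4.** *Fix $s\ge0$ and let $\sigma(t)=1+t-s$. For $s\le t\le T$,*
$$|\xi|_b^2+\sigma^2|v|_b^2+\sigma^3\big(|v|_a^2+|v_t|_m^2\big)+\int_s^t\sigma^3|v_t|_b^2\lesssim\big(|\xi|_b^2+|v|_b^2+|v_t|_m^2\big)(s).\tag{13}$$

*Proof.* Let $\zeta=(r^3-x^3)/(3r^2)$ and $S=\ln(p/q)$. Direct calculation gives
$$D\zeta=D\xi+O(|D\xi|^2),\qquad|\zeta_t|\lesssim|v|,\qquad S_t=\operatorname{dev}v,$$
$$e^G\operatorname{div}\zeta=e^G-1,\qquad e^G\operatorname{dev}\zeta=e^S-1 .$$
Hence $\ell(\zeta)\gtrsim|\xi|_a^2$ and $b(v,\zeta)=J'$, where
$$J=\int x^2\big[\lambda_2(e^G-1-G)+\tfrac43\lambda_1(e^S-1-S)\big]\approx|\xi|_b^2.$$
Also let $U=\int x^2P\,[W(Dr)-W(1,1)]\approx|\xi|_a^2$.

Test (7) with $\zeta$ and $v$, and test (10) with $v$ and $v_t$. This is legitimate because $v_t\in X$. We obtain
$$\begin{aligned}
I_0&=J+m(v,\zeta),& I_0'+\ell(\zeta)&=m(v,\zeta_t),\\
I_1&=U+\tfrac12|v|_m^2,& I_1'+|v|_b^2&=0,\\
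I_2&=\tfrac12|v|_b^2+m(v_t,v),\quad& I_2'+|v|_a^2&=|v_t|_m^2-\tfrac12\dot b(v,v),\\
I_3&=\tfrac12|v|_a^2+\tfrac12|v_t|_m^2,& I_3'+|v_t|_b^2&=\tfrac12\dot a(v,v)-\dot b(v,v_t).
\end{aligned}$$
By (12), $|\dot b(\psi,\varphi)|\lesssim\eta\tau^{-1}|\psi|_b|\varphi|_b$, and likewise for $a$.

Choose $L$ large and then $L'$ large, and set
$$Y_3=I_3,\qquad Y_2=I_2+LY_3,\qquad Y_1=I_1+Y_2,\qquad Y_0=I_0+L'Y_1.$$
Then $Y_2\approx|v|_b^2+|v_t|_m^2$, $Y_1\approx|\xi|_a^2+Y_2$ and $Y_0\approx|\xi|_b^2+Y_2$. For small $\eta$ the four identities give
$$\begin{aligned}
Y_3'+c|v_t|_b^2&\le C\eta(\tau^{-1}Y_3+\tau^{-2}Y_2),&\qquad Y_2'+cY_3&\le C\eta\tau^{-1}Y_2,\\
Y_1'+cY_2&\le0,& Y_0'+cY_1&\le0.
\end{aligned}$$
Since $\sigma\le\tau$, for $0<\delta<1$ we get
$$\frac d{dt}\sum_{j=0}^3(\delta\sigma)^jY_j+c(\delta\sigma)^3|v_t|_b^2\le(C\delta-c)\sum_{j=1}^3(\delta\sigma)^{j-1}Y_j .$$
Fix $\delta$ so that the right side is nonpositive, and integrate. $\square$

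Taking $s=0$ and using Cauchy–Schwarz in time gives
$$|\xi|_b+\tau\big(|v|_b+|v_t|_m\big)+\int_0^t|v_t|_b\lesssim\varepsilon.\tag{14}$$

## 5. The pointwise estimate and global existence

**Proposition 5.** *Under (12), the estimates (a) hold on $[0,T]$.*

*Proof.* For almost every $x$, (5) is the damped ODE
$$G_t+kG=F/\mu,\qquad k=P\,\frac{1-e^{-\gamma G}}{\mu G}\approx P.\tag{15}$$

*Step 1: $G$ stays small.* Put $Z=G-(4\lambda_1/\mu)\ln R$, which absorbs the boundary term of $F$. We have $|\ln R|\lesssim|\xi(1)|$ and $|(1-q^{-4})P_x|\lesssim\bar\rho|\xi|$. So (6) gives
$$|Z_t+kZ|\lesssim P\big(|\xi|_b+|v_t|_b\big).\tag{16}$$
Duhamel's formula and (14) yield
$$|Z|\lesssim|Z(0)|+\sup_t|\xi|_b+\int_0^t|v_t|_b\lesssim\varepsilon.$$
Hence $|G|\lesssim\varepsilon$.

*Step 2: pressure dominates gravity.* By (3),
$$\frac{x^3}3|1-q^{-4}|\le\Big(\frac43+C\eta\Big)\int_0^xy^2|G|\,dy .$$
Two applications of Fubini's theorem, with $\int_x^1|P_y|\,dy=P(x)$, give
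$$\int x^2\int_x^1|1-q^{-4}||P_y|\,dy=\int\frac{x^3}3|1-q^{-4}||P_x|\le\Big(\frac43+C\eta\Big)\int x^2P|G|.$$
On the other hand, $|1-e^{-\gamma G}|\ge(\gamma-C\eta)|G|$. Take $L^1(x^2dx)$ norms in (5). Since $\gamma>4/3$, the gravity term is absorbed for small $\eta$, and
$$\int x^2\big(P|G|+|Dv|\big)\lesssim|v|_b+|v_t|_m\lesssim\varepsilon/\tau.\tag{17}$$

*Step 3: uniform decay.* Let $\Gamma=P|G|+|Dv|$, and set
$$N=\sup_{[0,T]}\tau\|\Gamma\|_\infty,\qquad n=\sup_{[0,T]}\tau\|\Gamma\|.$$
Inequality (11), with $r_t=v$, gives $\tau\|v_t\|_H\lesssim\varepsilon+n$. By (1) and (3),
$$\int|1-q^{-4}||P_x|\lesssim\int\bar\rho\int_0^x|G|\,dy\lesssim\int P|G|\le n/\tau .$$
Therefore $\tau\|F\|_\infty\lesssim\varepsilon+n$. Integrating (15) over $[t/2,t]$ and using Step 1, we find
$$P|G|\lesssim\varepsilon Pe^{-ctP}+\sup_{[t/2,t]}\|F\|_\infty\lesssim(\varepsilon+n)/\tau .$$
By (15) the same bound holds for $G_t$, and by (4) it holds for $Dv$. Thus $N\lesssim\varepsilon+n$.

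Splitting the integral at $x=\delta$ gives
$$\|\Gamma\|^2\le\delta\|\Gamma\|_\infty^2+\delta^{-2}\|\Gamma\|_\infty\int x^2\Gamma .$$
By (17), $N^2\lesssim\varepsilon^2+\delta N^2+\delta^{-2}\varepsilon N$. Fixing $\delta$ small yields $n\le N\lesssim\varepsilon$.

This proves the second estimate in (a). With Step 1 it also gives $|G|\lesssim\varepsilon/(1+tP)$. Since $P$ is decreasing, (4) gives the same bound for $D\xi$. $\square$

For small $\varepsilon$, Proposition 5 improves $\eta$ to $\eta/2$ in (12). It also keeps the state at each time within the range of Proposition 3. By continuity and repeated use of that proposition, the solution is global and satisfies (a). Every strong solution with the same data coincides with it.

## 6. Proof of (b), (c) and (d)

Since $P\approx(1-x)^{1/\beta}$, scaling gives
$$\int\frac{P^j}{(1+tP)^i}\le C_{i,j}\,\tau^{-j-\beta}\qquad(j\ge0,\ i>j+\beta).\tag{18}$$

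### Part (b)

By (a) and (18), $\|\xi\|_\infty\le\int|\xi_x|\lesssim\varepsilon\tau^{-\beta}$ and $\|D\xi\|^2\lesssim\varepsilon^2\tau^{-\beta}$. So the right side of (13) is $O(\varepsilon^2(1+s)^{-\beta})$. Taking $s=t/2$ gives
$$\int x^2(1+tP)|Dv|^2\lesssim\varepsilon^2\tau^{-2-\beta},\qquad\int_t^\infty(1+t')^3|v_t|_b^2\,dt'\lesssim\varepsilon^2\tau^{-\beta}.\tag{19}$$
With $\delta=\tau^{-\beta}$, Cauchy–Schwarz gives
$$\int|v_x|\lesssim\frac{\delta\varepsilon}\tau+\varepsilon\tau^{-1-\beta/2}\Big(\int_\delta^1\frac{dx}{x^2(1+tP)}\Big)^{1/2}.$$
The last integral is $O((\delta\tau)^{-1}+\tau^{-\beta})=O(\tau^{-\beta})$, because $\beta<1/2$. This proves (b).

### Part (c) and strong regularity

We have $F\in C_tH^1$ and $G_0:=G(\cdot,0)\in H^1(0,l)$ for every $l<1$. Solve $\mu G_t=F-P(1-e^{-\gamma G})$ as an ODE in the Banach algebra $H^1(0,l)$. By pointwise uniqueness its solution is our $G$, and
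$$\mu G_{xt}+\gamma Pe^{-\gamma G}G_x=f:=\bar\rho q^{-2}v_t+(e^{-\gamma G}-q^{-4})P_x.\tag{20}$$
This equation is linear in $G_x$, so the $H^1(0,l)$ norm cannot blow up.

By (a), $|f|\lesssim\bar\rho|v_t|+\varepsilon\bar\rho/(1+tP)$. Put $g(x)=\int_0^\infty\tau|v_t|\,dt$. Then (19) and Cauchy–Schwarz on dyadic time intervals give $\|g\|\lesssim\varepsilon$.

Since $1+tP\le(1+sP)(1+(t-s)P)$ for $0\le s\le t$, we have
$$e^{-c(t-s)P}\lesssim\frac{1+s}{1+tP},\qquad\int_0^t\frac{e^{-c(t-s)P}}{1+sP}\,ds\lesssim\frac t{(1+tP)^2}.$$
Duhamel's formula for (20), followed by (20) itself, therefore gives
$$|G_x|\lesssim\frac{|G_{0x}|+g}{1+tP}+\frac{\varepsilon\bar\rho\,t}{(1+tP)^2},\qquad|G_{xt}|\lesssim\frac{|G_{0x}|+g}\tau+\bar\rho|v_t|+\frac{\varepsilon\bar\rho}{1+tP}.\tag{21}$$

To return to $r$, substitute $y=xz$ in (3) and differentiate:
$$q^2q_x=\int_0^1z^3(e^GG_x)(xz)\,dz,\qquad p_x=p\,(G_x-2q_x/q).\tag{22}$$
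By Minkowski's inequality, $\varphi\mapsto\int_0^1z^3\varphi(xz)\,dz$ has norm at most $1$ on $L^2(w^2dx)$ for every nonincreasing weight $w\ge0$. So (22) and its time derivative give
$$\|w(Dr)_x\|\lesssim\|wG_x\|,\qquad\|w(Dv)_x\|\lesssim\|wG_{xt}\|+\tau^{-1}\|wG_x\|.\tag{23}$$

Take $w=\bar\rho^{(2\gamma-1-\alpha)/2}$. Then $\|wG_{0x}\|^2\lesssim\mathfrak F_\alpha(0)$, where on $[\frac12,1]$ we use $q_x=(p-q)/x$. By (21), and (18) with $i=4$ and $j+\beta=3-\alpha/\gamma$,
$$\|wG_x\|^2\lesssim\mathfrak F_\alpha(0)+\varepsilon^2\tau^{\alpha/\gamma-1}.$$
With (23) and (a), this bounds $\mathfrak F_\alpha(t)$. The case $\alpha=0$ gives $\mathfrak E(t)\lesssim\mathfrak E(0)$.

Taking $w=1$ gives the bound for $(Dv)_x$, since $\|\bar\rho/(1+tP)\|^2\lesssim\tau^{\beta-2}$ by (18). Taking $w=\mathbf 1_{(0,l)}$ gives the interior bound, since $P\ge P(l)>0$ there.

Finally, $\bar\rho^{-1/2}f\in C_tL^2$. Hence (20) gives $\bar\rho^{\gamma-1/2}G_x\in C^1_tL^2$ and $\bar\rho^{-1/2}G_{xt}\in C_tL^2$. By (22), $\bar\rho^{\gamma-1/2}(Dr)_x\in C^1_tL^2$. So the solution is strong.

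### Part (d)

Let $\mathcal H=L^2(x^2\bar\rho\,dx)$, and let $\mathcal V$ be the completion of $V$ in the norm $\|xD\varphi\|$. By (10), $z=v_t$ solves $z'+Bz=f$, where now $B$ is the operator of $b$ and $f=-a(v,\cdot)-\dot b(v,\cdot)$.

Since $Dv$ is bounded, $B$ is uniformly Lipschitz in time and $\|f'\|_{\mathcal V^*}\lesssim|v|_b+|v_t|_b$. By (13), $\int_0^\infty(|v|_b^2+|v_t|_b^2)\,dt\lesssim\varepsilon^2$. Lemma 2 now gives the first estimate in (d), under either reading of $v_{tt}(\cdot,0)$.

By (6), the $L^2(0,\infty)$ norms of $\ddot R=v_t(1,\cdot)$ and of its derivative are $O(\varepsilon)$ and $O(\varepsilon+A)$ respectively. Integrating $(\ddot R^2)'$ gives the second estimate. The Theorem is proved. $\blacksquare$

## 7. Sharpness and comparison with the original statements

By (a), for $0\le j\le1$,
$$\bar\rho^{\,j\gamma-1}\,|\rho(r(x,t),t)-\bar\rho(x)|\approx P^j|G|\lesssim P^j|D\xi|\lesssim\varepsilon\tau^{-j}.\tag{24}$$

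**Proposition 6.** *Take $r_0=(1+\nu)x$ and $v_0=0$, with $\nu>0$ small. Then none of the rates for $\|\xi\|_\infty$, $\|v\|_\infty$, $\|Dv\|_\infty$ and $\|P^jG\|_\infty$ can be improved from $O$ to $o$.*

*Proof.* These data are compatible, $\varepsilon\approx\nu$, and every $\mathfrak F_\alpha(0)$ is finite. We have $Z(x,0)=(3\lambda_2/\mu)\ln(1+\nu)$. By (14) and (16), $|Z(x,t)-Z(x,0)|\lesssim\nu\tau P$.

Since $\|\xi\|_\infty\to0$, there is $c_0>0$ such that, for large $t$, both $G\gtrsim\nu$ and $\xi_x\gtrsim\nu$ on the layer $\{\tau P\le c_0\}$. This layer has width $\approx\tau^{-\beta}$. Hence $\|\xi\|_\infty\gtrsim\nu\tau^{-\beta}$ and $\|P^jG\|_\infty\gtrsim\nu\tau^{-j}$. Because $\xi=-\int_t^\infty v$, we cannot have $\|v\|_\infty=o(\tau^{-1-\beta})$.

At the point where $\tau P=c_0$, (a) shows that $G$ drops by at least $c\nu$ between the times $t$ and $Lt$, for a large fixed $L$. So $\|G_t\|_\infty$, and hence $\|Dv\|_\infty$, is not $o(1/\tau)$. $\square$

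We now check that the statements of [1], numbered as in the arXiv version, follow from the Theorem.

**Theorem 2.3 of [1]** consists of global existence, uniqueness, and bounds for $\mathfrak E$, $\|v_{xx}\|$ and $\|r_{xx}\|$. These bounds are contained in (c).

**Theorem 3.1 of [1]** lists decay rates. The table compares exponents $e$ in bounds $O(\tau^{-e})$ for the unsquared norms. The middle column is an upper bound over all parameter choices in [1].

| Quantity | Exponent in [1], at most | Here |
|---|---|---|
| $\xi$ in $L^\infty$ | $\beta$ (not attained) | $\beta$ |
| $v$ in $L^\infty$ | $(3+6\beta)/8$ | $1+\beta$ |
| $Dv$ and $xv_x$ in $L^\infty$ | $(3+6\beta)/8$ | $1$ |
| $Dv$ and $\bar\rho^{1/2}v_t$ in $L^2$, with or without the weight $x$ | $(1+\beta)/2$ | $1$ |
| $P^jD\xi$ in $L^\infty$, where $j=\frac{3\gamma-2-\alpha}{4\gamma}$ and $0\le\alpha<\gamma$ | $\beta/2$ | $j>\beta/2$ |
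| $P^{1/2}D\xi$ in $L^\infty$ | $(1+2\beta)/4$ | $1/2$ |
| $(D\xi,Dv)$ in $H^1(0,l)$ | $(1+4\beta)/4$ | $1$ |
| $(Dv)_x$ in $L^2$ | $(1+6\beta)/8$ | $1-\beta/2$ |

The remaining $L^2$ rates follow from (a), (18) and Hardy's inequality:
$$\|D\xi\|^2\lesssim\varepsilon^2\tau^{-\beta},\qquad\|P^{1/2}D\xi\|^2\lesssim\varepsilon^2\tau^{-1-\beta},\qquad\|\xi\|^2\lesssim\|P^\beta\xi_x\|^2\lesssim\varepsilon^2\tau^{-3\beta}.$$
The estimate with a singular weight follows from $|D\xi|\lesssim\varepsilon$, since that weight is square integrable. Part (c) shows that $\mathfrak F_\alpha$ is bounded for $\alpha\le\gamma$. For larger $\alpha$, its growth exponent $(\alpha-\gamma)/\gamma$ is smaller than the one in [1], which exceeds $(\alpha-\gamma)/(\alpha-1)$. The estimate for $v_{tt}$ is in (d).

**Theorem 2.4 of [1]** is the Eulerian restatement of Theorem 3.1. It follows from (a), (b), (d) and (24), since $u_r=v_x/r_x$ and $u/r=v/r$.

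One correction is needed there. Three estimates in part (ii) print, for unsquared norms, the exponents that Theorem 3.1 gives for their squares.

- The printed estimate for $u$ is nevertheless true, by (b), because $(3+6\beta)/4<1+\beta$.
- The printed estimates for $(u_r,u/r)$ and for $\bar\rho^{(\gamma-2)/2}(\rho-\bar\rho)$ need their exponents halved. For $\gamma=5/3$ and $\alpha=4/3$, the printed exponents approach $51/40$ and $9/10$, whereas Proposition 6 shows that $1$ and $1/2$ are optimal. The Theorem attains these optimal values, which exceed the halved exponents.
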